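\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\h}{\mathbf H}
\newcommand{\p}{\mathbf P}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\title{\bf Weak solutions of Navier-Stokes equations on Riemannian manifolds and global solvability of forward-backward stochastic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
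\maketitle

\begin{abstract}
In this paper we extend the forward-backward stochastic characterization of the incompressible Navier-Stokes equations on a compact Riemannian manifold from classical to weak solutions. In every dimension $d\ge2$, the solutions of the stochastic system are exactly the weak solutions with square integrable gradient, and the system is solvable for all time for every divergence free $L^2$ datum. Its paths are strong and pathwise unique outside a polar set of starting points. Without force this set is empty when $d=2$, and for a short time when the datum is in $L^d$. With a force it can contain any compact null subset of a time slice.
\end{abstract}

\section{Introduction}

Pardoux and Peng \cite{PP} showed that classical solutions of semi-linear parabolic systems are described by forward-backward stochastic differential equations (FBSDEs). The correspondence was later carried over to Sobolev solutions of equations in divergence form, where it holds outside an exceptional set of starting points; see Bally, Pardoux and Stoica \cite{BPS} and Klimsiak \cite{Kl}.

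For the incompressible Navier-Stokes equations (NSEs), two kinds of stochastic representation are close to ours. The formula of Constantin and Iyer \cite{CI} uses the derivative of a stochastic flow. It was extended to manifolds by Fang and Luo \cite{FL}, used for local existence by Ledesma \cite{Le}, and studied for critical drifts by R\"ockner and Zhao \cite{RZ}. Its validity for Leray solutions is left open in \cite{Ga}. The second kind uses FBSDEs. On flat spaces it is due to Cruzeiro and Shamarova \cite{CS}, Chen, Cruzeiro and Qian \cite{CCQ}, and Delbaen, Qiu and Tang \cite{DQT}, whose existence theorem is global in dimension two or for small Reynolds number. Chen, Cruzeiro, Ye and Zhang \cite{CCYZ} introduced FBSDEs on tensor fields and the system \eqref{sys} below, without force, on a compact manifold of dimension $d$. They proved that a field of class $C^{1,2+\alpha}$ solves this system exactly when it solves the NSEs, and that the system has a unique local solution for data in $W^{2,p}$, $p>d$ \cite[Theorems 4.1 and 4.2]{CCYZ}.

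These results on NSEs all concern strong solutions. In dimension three a smooth force can produce blowup \cite{O,LR}, so a global theory has to admit weak solutions. At that level, the results we know of treat only the forward path. X.~Zhang \cite{Z} constructed almost everywhere flows for Sobolev drifts on compact manifolds. For Leray solutions on $\R^3$, Zhang and Zhao \cite{ZZ} obtained weak solutions of the forward equation. Galeati \cite{Ga} proved strong existence and pathwise uniqueness from almost every point, and from every point if the datum is in $H^{1/2}$. Here we solve the whole forward-backward system for weak solutions. As far as we know, this is new even on flat tori.

Our results and methods are as follows.

\begin{itemize}
\item[(i)] Theorem \ref{T1} identifies the solutions of the stochastic system with the weak solutions of the NSEs in $L^2(0,T;H^1)$. No energy inequality is required. The square integrability of $\nabla v$ is deduced from the stochastic system.

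\item[(ii)] Theorem \ref{T2} gives a solution on every time interval, in every dimension, for every divergence free $L^2$ datum. It is unique when $d=2$. For $d\ge3$, the local existence and uniqueness theorem of \cite{CCYZ} holds from every starting point with the scale invariant space $L^d$ in place of $W^{2,p}$.

\item[(iii)] For a general weak solution, the exceptional starting points form a polar set which contains no regular point. In particular, they form a null set at \emph{every} time. Theorem \ref{T3} shows that this last statement is optimal for forces in $L^1(0,T;L^2)$, and that uniqueness can fail for $d\ge3$. For the forward equation alone, the exceptional set has parabolic dimension at most $d-2$ (Proposition \ref{strong}).

\item[(iv)] Unlike \cite{CCYZ}, we never differentiate the flow. We remove the drift by a Girsanov transformation and use the theory of the heat equation with $L^1$ data. The entropy bound behind this step is in the spirit of F\"ollmer \cite{Fo}, and uniqueness in law for paths of finite energy is a classical argument \cite{LS}. Pathwise uniqueness uses maximal functions as in \cite{CD,Z,CJ}. The method needs a fixed positive viscosity.
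\end{itemize}

The deterministic existence and uniqueness results in Section 3 are classical. What remains open is stated in Remark \ref{open}.

\section{FBSDEs on tensor fields with rough coefficients}

\subsection{Preliminaries and notation}

Let $(M,g)$ be a compact connected Riemannian manifold without boundary, of dimension $d\ge2$, and let $\mu$ be its normalized volume. Fix $T,\nu>0$ and put $\sigma=\sqrt{2\nu}$. We write $L^rL^p=L^r(0,T;L^p)$, $L^2H^1=L^2(0,T;W^{1,2})$ and $L^p_{t,x}=L^pL^p$. The Laplace-Beltrami and Bochner Laplacians are $\Delta_g$ and $\Delta$. All functions and sections are Borel.

Let $\pi:\F(M)\to M$ be the orthonormal frame bundle, and let $\lambda$ be the $O(d)$-invariant probability measure on it which projects to $\mu$. A section $\theta$ of the tensor bundle $T^{m,n}M$ has the scalarization $\tilde\theta(u)=u^{-1}\theta(\pi u)$. Every $O(d)$-equivariant function on $\F(M)$ with values in the model fibre arises in this way. The horizontal lift $\h_A$ of a vector field $A$ satisfies $\h_A\tilde\theta=\widetilde{\nabla_A\theta}$; see \cite{H}.

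As in \cite{CCYZ}, embed $M$ isometrically in $\R^k$ and let $A_i$ be the projection of the $i$-th basis vector onto $TM$. With summation over repeated indices $i$,
\begin{equation}\label{frame}
\langle w,A_i\rangle A_i=w\quad(w\in TM),\qquad \nabla_{A_i}A_i=0 .
\end{equation}
Let $W$ be the $k$-dimensional Brownian motion on Wiener space $(\Omega,\PP)$, and let $V=V^{t,u}$ solve
\begin{equation}\label{V}
dV_s=\sigma\h_{A_i}(V_s)\circ dW^i_s,\qquad V_t=u .
\end{equation}
Then $V^{t,uO}=V^{t,u}O$ for $O\in O(d)$, and $\xi=\pi(V)$ is a Brownian motion with generator $\nu\Delta_g$, started at $x=\pi(u)$. For $P_\tau=e^{\tau\nu\Delta}$ we have $\widetilde{P_{s-t}h}(u)=\E\tilde h(V_s)$. We use the standard Gaussian upper bound for the heat kernel and the estimate $\|\nabla P_\tau h\|_1\le C\tau^{-1/2}\|h\|_1$, $\tau\le T$.

For a function $a\ge0$ put
\[
\G a(t,x)=\E\int_t^Ta(s,\xi^{t,x}_s)\,ds .
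\]
For every $t$ we have $\int_M\G a(t,x)\mu(dx)\le\|a\|_{L^1_{t,x}}$. A Borel set $N\subset[0,T)\times M$ is \emph{polar} if, for every $t\in(-\infty,T)$ and $x\in M$, almost surely there is no $s>t$ with $(s,\xi_s^{t,x})\in N$. Every time slice of a polar set is $\mu$-null, and $\{t\}\times K$ is polar if and only if $\mu(K)=0$.

Given sections $h\in L^1$ and $\psi\in L^1_{t,x}$, put $\theta(T)=h$ and
\begin{equation}\label{duh}
\theta(t,x)=P_{T-t}h(x)+\int_t^TP_{s-t}\psi(s)(x)\,ds\qquad\text{if }t<T,\ \G|\psi|(t,x)<\infty .
\end{equation}
Set $\theta=0$ elsewhere. By duality, this is the unique solution in $L^1_{t,x}$ of $\partial_t\theta+\nu\Delta\theta+\psi=0$, $\theta(T)=h$. It lies in $L^\infty L^1\cap L^1W^{1,1}$, and depends continuously on $(h,\psi)$ in that space.

\begin{lemma}\label{heat}
If $t<T$ and $\G|\psi|(t,\pi u)<\infty$, then almost surely, for all $s\in[t,T]$,
\begin{equation}\label{ito}
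\tilde\theta(s,V_s)=\tilde h(V_T)+\int_s^T\tilde\psi(r,V_r)\,dr-\sigma\int_s^T\widetilde{\nabla_{A_i}\theta}(r,V_r)\,dW^i_r .
\end{equation}
\end{lemma}

\begin{proof}
The variable $\tilde h(V_T)+\int_t^T\tilde\psi(r,V_r)dr$ is integrable. Its conditional expectations form a continuous martingale $m_s=m_t+\int_t^s\zeta^i_rdW^i_r$. By the strong Markov property,
\[
m_\tau=\tilde\theta(\tau,V_\tau)+\int_t^\tau\tilde\psi(r,V_r)dr\quad\text{a.s.}
\]
for every stopping time $\tau\le T$. By the optional section theorem this identity holds for all times simultaneously. It remains to identify $\zeta$.

Take smooth $h_n\to h$ and $\psi_n\to\psi$ in $L^1$. The corresponding $\theta_n$ satisfy \eqref{ito}, by It\^o's formula and \eqref{frame}. Fix $t'>t$. The densities of $\xi_s$ are bounded for $s\in[t',T]$. Hence the martingale parts on $[t',T]$ converge in $L^1(\PP)$, and so their integrands converge to $\zeta$ in measure. The same density bound and $\nabla\theta_n\to\nabla\theta$ in $L^1_{t,x}$ show that these integrands converge to $\sigma\widetilde{\nabla_{A_i}\theta}(r,V_r)$. Let $t'\downarrow t$.
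\end{proof}

\subsection{The forward equation}

For the rest of this section $b$ is a vector field with
\begin{equation}\label{b}
b\in L^2_{t,x},\qquad |\dv b|\le\Lambda\ \text{ a.e., for some constant }\Lambda\ge0 .
\end{equation}
Consider
\begin{equation}\label{fwd}
dU_s=\sigma\h_{A_i}(U_s)\circ dB^i_s+\h_{b(s)}(U_s)\,ds,\qquad U_t=u,
\end{equation}
where $B$ is a Brownian motion on some filtered probability space, and put $X=\pi(U)$. A solution has \emph{finite energy} if $\int_t^T|b(s,X_s)|^2ds<\infty$ almost surely.

On Wiener space put $\beta^i_s=\sigma^{-1}\langle b,A_i\rangle(s,\xi_s)$, so that $|\beta_s|=\sigma^{-1}|b(s,\xi_s)|$, and set
\[
\cE^t_s=\exp\Big(\int_t^s\beta^i_rdW^i_r-\frac12\int_t^s|\beta_r|^2dr\Big),\qquad \hat B_s=W_s-W_t-\int_t^s\beta_rdr .
\]
These processes depend on $u$ only through $x=\pi(u)$.

\begin{lemma}\label{gir}
\begin{itemize}
\item[(1)] For any $(t,u)$, the law of a finite energy solution of \eqref{fwd} is absolutely continuous with respect to that of $V^{t,u}$.
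\item[(2)] If $\G|b|^2(t,x)<\infty$, then $\Q^{t,x}=\cE^t_T\PP$ is a probability measure equivalent to $\PP$. Under it $(V,\hat B)$ is a finite energy solution, and every finite energy solution $(U,B-B_t)$ has this law.
\item[(3)] Write $\E^{t,x}$ for expectation under $\Q^{t,x}$. For $t\le s\le T$ and $a\ge0$,
\begin{equation}\label{dens}
e^{-\Lambda T}\int_Ma\,d\mu\le\int_M\E^{t,x}a(\xi_s)\,\mu(dx)\le e^{\Lambda T}\int_Ma\,d\mu .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step (i)} Let $(U,B)$ have finite energy, with $B_t=0$, and define $\beta'$ like $\beta$ with $X$ in place of $\xi$. Let $\tau_n$ be the first time at which $\int_t^s|\beta'|^2dr$ reaches $n$, or $T$ if there is none. Under the measure with density $\exp(-\int_t^{\tau_n}\beta'\cdot dB-\frac12\int_t^{\tau_n}|\beta'|^2dr)$, the process $W'=B+\int_t^{\cdot\wedge\tau_n}\beta'dr$ is a Brownian motion. By \eqref{frame}, $U$ agrees until $\tau_n$ with the solution of \eqref{V} driven by $W'$. Undoing the change of measure gives, for bounded measurable $\Phi$,
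\[
\E\Big[\Phi(U,B);\int_t^T|\beta'|^2dr<n\Big]=\E\Big[\cE^t_T\Phi(V,\hat B);\int_t^T|\beta|^2dr<n\Big].
\]
On the event on the right, $\cE^t_T$ and $\hat B$ are well defined by stopping. Letting $n\to\infty$ proves (1) and the uniqueness in (2).

{\bf Step (ii)} Smooth $b$ by the Hodge heat semigroup, which commutes with the divergence, and by convolution in time. This gives smooth $b_n\to b$ in $L^2_{t,x}$ with $|\dv b_n|\le\Lambda$. For $b_n$, \eqref{dens} is the maximum principle for the Fokker-Planck equation with initial density $1$.

Fix $t$ and work under $\mu\otimes\PP$. The exponentials $\cE_n$ associated with $b_n$ have mean one, and
\[
\E[\cE_n\log\cE_n]=\frac1{2\sigma^2}\E\Big[\cE_n\int_t^T|b_n(s,\xi_s)|^2ds\Big]\le\frac{e^{\Lambda T}}{2\sigma^2}\|b_n\|^2_{L^2_{t,x}} .
\]
So they are uniformly integrable. Since $\xi_s$ has law $\mu$, they converge in probability, and therefore in $L^1$, to $\cE^t_T$. This proves \eqref{dens}. As $\E\cE^t_T\le1$ for each starting point, it also shows that $\E\cE^t_T=1$ for every $t$ and almost every $x$.

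{\bf Step (iii)} Suppose $\G|b|^2(t,x)<\infty$. Then $\cE^t$ is a positive continuous local martingale. For $s>t$ the law of $\xi_s$ has a density, so the Markov property and Step (ii) give $\E\cE^t_T=\E\cE^t_s$. By Fatou's lemma, $\liminf_{s\downarrow t}\E\cE^t_s\ge1$. Hence $\E\cE^t_T=1$, and Girsanov's theorem completes the proof of (2).
\end{proof}

By (1), changing the coefficients on a null set has no effect on finite energy solutions.

Suppose now that $b\in L^2H^1$, and regard $b$ as $\R^k$-valued. Put $\gamma(s)=C\mathcal M(|b(s)|+|\nabla b(s)|)$, where $\mathcal M$ is the Hardy-Littlewood maximal operator on $M$. Then $\gamma\in L^2_{t,x}$. For a suitable $C$, the pointwise Sobolev inequality (see \cite{Ha}) gives
\begin{equation}\label{lusin}
|b(s,x)-b(s,y)|\le(\gamma(s,x)+\gamma(s,y))|x-y|
\end{equation}
for $(s,x)$ and $(s,y)$ outside a null set.

\begin{proposition}\label{strong}
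Assume \eqref{b} and $b\in L^2H^1$. If $\G(|b|^2+\gamma)(t,x)<\infty$, then for every $u\in\pi^{-1}(x)$ and every Brownian motion $B$, equation \eqref{fwd} has exactly one finite energy solution, and it is adapted to $B$. The condition holds outside a set of Hausdorff dimension at most $d-2$ for the metric $|s-t|^{1/2}+\operatorname{dist}(x,y)$.
\end{proposition}

\begin{proof}
{\bf Step (i)} Let $U,U'$ be finite energy solutions driven by the same $B$. By Lemma \ref{gir}(1), $\gamma(s,X_s)$ and $\gamma(s,X'_s)$ are almost surely integrable in $s$. In $\R^k$, the It\^o equation for $X$ has Lipschitz coefficients apart from $b$. By It\^o's formula and \eqref{lusin},
\[
|X_s-X'_s|^2\exp\Big(-\int_t^s\big(C+2\gamma(r,X_r)+2\gamma(r,X'_r)\big)dr\Big)
\]
is a nonnegative local supermartingale starting from $0$. Thus $X=X'$, and the horizontal lifts $U,U'$ coincide. Strong existence follows from Lemma \ref{gir}(2) and the Yamada-Watanabe theorem, which allows a constraint on the paths \cite{Ku}.

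{\bf Step (ii)} Fix a small $r_0$ and put $r_j=2^{-j}r_0$, $D_j=B(x,r_j)$ and $\Gamma=|\nabla b|+\gamma$. Let $p_j(s)$ and $n_j(s)$ be the quadratic means of $|b(s)|$ and $\Gamma(s)$ over $D_j$. Extend these fields by zero outside $[0,T]$. The Gaussian bound gives
\[
\E a(\xi_s)\le C\|a\|_1+C\max_{r_j^2\ge s-t}\frac1{\mu(D_j)}\int_{D_j}a\,d\mu,\qquad a\ge0 .
\]
Poincar\'e's inequality for $|b(s)|$ gives $p_{j+1}\le p_j+Cr_jn_j$. Summing this, and using the Minkowski and Cauchy-Schwarz inequalities in $s$, we get
\[
\big(\G|b|^2(t,x)\big)^{1/2}+\G\gamma(t,x)\le C+C\sum_j\Big(r_j^{2-d}\int_t^{t+r_j^2}\!\!\int_{D_j}\Gamma^2\,d\mu\,ds\Big)^{1/2}.
\]
Let $\alpha>d-2$. The series converges if the integral of $\Gamma^2$ over the parabolic ball of radius $r$ about $(t,x)$ is $O(r^\alpha)$. Since $\Gamma^2$ is integrable, Vitali's covering lemma shows that this fails only on a set of zero $\alpha$-dimensional measure.
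\end{proof}

Proposition \ref{strong} applies to a Leray solution in either direction of time. For $d=3$ it excludes a set of dimension at most one, compared with a null set in \cite{Ga} for $L^2$ data on $\R^3$. The notion of uniqueness in \cite{Ga} is stronger, since it has no energy condition.

\subsection{FBSDEs on tensor fields}

Let $h\in L^1$ and $G\in L^1_{t,x}$ be sections of $T^{m,n}M$. We compare the FBSDE
\begin{equation}\label{fb}
\begin{cases}
dU_s=\sigma\h_{A_i}(U_s)\circ dB^i_s+\h_{b(s)}(U_s)\,ds,\\
dY_s=Z^i_s\,dB^i_s-\tilde G(s,U_s)\,ds,\\
U_t=u,\quad Y_T=\tilde h(U_T)
\end{cases}
\end{equation}
with the equation
\begin{equation}\label{pde}
\partial_t\theta+\nu\Delta\theta+\nabla_b\theta+G=0,\qquad\theta(T)=h .
\end{equation}
A \emph{weak solution} of \eqref{pde} is a section $\theta\in L^2H^1$ such that, for all smooth $\varphi$ with $\varphi(0)=0$,
\begin{equation}\label{weak}
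\int_M\langle h,\varphi(T)\rangle d\mu+\int_0^T\!\!\int_M\big(\langle\theta,\nu\Delta\varphi-\partial_t\varphi\rangle+\langle\nabla_b\theta+G,\varphi\rangle\big)d\mu\,dt=0 .
\end{equation}

\begin{definition}\label{def}
A \emph{solution of \eqref{fb} from $(t,u)$} is an adapted triple $(U,Y,Z)$ satisfying \eqref{fb}, such that $U$ has finite energy, $Y$ is continuous, and
\[
\E\int_t^T\big(|Z_s|^2+|G(s,X_s)|\big)ds<\infty .
\]
A section $\theta$ is \emph{represented by \eqref{fb}} if, for every $t<T$ and almost every $x$, there is a solution from some $(t,u)$ with $\pi(u)=x$ and $uY_t=\theta(t,x)$, and if these solutions satisfy
\begin{equation}\label{Zint}
\int_M\E\int_0^T|Z^{0,u}_s|^2ds\,\mu(dx)<\infty .
\end{equation}
The probability space may depend on the starting point.
\end{definition}

\begin{theorem}\label{direct}
Assume \eqref{b}, $b\in L^2H^1$, and $G\in L^1L^q$ for some $q\in[1,2]$. Let $\theta$ be a weak solution of \eqref{pde}. Then there are a version of $\theta$ and a polar set $N$ with the following properties.
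\begin{itemize}
\item[(1)] For $(t,x)\notin N$, $u\in\pi^{-1}(x)$ and any Brownian motion $B$, the FBSDE \eqref{fb} has exactly one solution from $(t,u)$. It is adapted to $B$, and
\begin{equation}\label{YZ}
Y_s=\tilde\theta(s,U_s),\qquad Z^i_s=\sigma\widetilde{\nabla_{A_i}\theta}(s,U_s),\qquad\E\sup_{t\le s\le T}|Y_s|^q<\infty .
\end{equation}
In particular, $\theta$ is represented by \eqref{fb}.
\item[(2)] $N$ contains no point near which $b$, $\nabla b$, $\nabla\theta$ and $G$ are essentially bounded.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf Step (i)} The section $\psi=\nabla_b\theta+G$ is integrable, so \eqref{duh} defines a version of $\theta$. Put $a=|b|^2+\gamma+|\psi|\in L^1_{t,x}$ and
\[
\Xi_t=\int_t^T|\nabla\theta|^2(s,\xi_s)ds+\Big(\int_t^T|G|(s,\xi_s)ds\Big)^q .
\]
Where $\G a(t,x)<\infty$, set $\phi(t,x)=\E^{t,x}\Xi_t$. Elsewhere set $\phi=\infty$. Let $N=\{\phi=\infty\}$. By \eqref{dens} and Minkowski's inequality, for every $t$,
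\begin{equation}\label{phi}
\int_M\phi(t,x)\mu(dx)\le e^{\Lambda T}\big(\|\nabla\theta\|^2_{L^2_{t,x}}+\|G\|^q_{L^1L^q}\big).
\end{equation}

Start $\xi$ with law $\mu$ at a time $t'\in[0,T)$, and let $\tau\ge t'$ be a stopping time. The strong Markov property gives
\[
\E[\G a(\tau,\xi_\tau);\tau<T]\le\|a\|_{L^1_{t,x}} .
\]
It then gives
\[
\E[\cE^{t'}_\tau\phi(\tau,\xi_\tau);\tau<T]=\E[\cE^{t'}_T\Xi_\tau;\tau<T]\le\int_M\phi(t',x)\mu(dx)<\infty .
\]
Since $\cE^{t'}_\tau>0$, almost surely $(\tau,\xi_\tau)\notin N$ on $\{\tau<T\}$. By the optional section theorem this process never meets $N$. A Brownian motion started at a point has a density at every later time, so the Markov property shows that $N$ is polar.

{\bf Step (ii)} Let $(t,x)\notin N$. Identity \eqref{ito} holds $\PP$-almost surely, hence $\Q^{t,x}$-almost surely. Substitute $dW=d\hat B+\beta\,ds$. By \eqref{frame}, $\sigma\beta^i\nabla_{A_i}\theta=\nabla_b\theta$, and so
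\[
\tilde\theta(s,V_s)=\tilde h(V_T)+\int_s^T\tilde G(r,V_r)\,dr-\sigma\int_s^T\widetilde{\nabla_{A_i}\theta}(r,V_r)\,d\hat B^i_r .
\]
By Lemma \ref{gir}(2), the same identity holds for the strong solution $(U,B)$ of Proposition \ref{strong}. Thus \eqref{YZ} defines a solution of the backward equation. The required integrability follows from $\phi(t,x)<\infty$, from $|Z_s|^2=2\nu|\nabla\theta|^2(s,X_s)$, and from Doob's inequality. Condition \eqref{Zint} follows from \eqref{phi}.

Two solutions driven by $B$ have the same $U$. The difference of their $Y$-components is then a martingale vanishing at $T$, so they coincide.

{\bf Step (iii)} Let $(t,x)$ be as in (2). Extend $b$, $\nabla\theta$ and $G$ by zero to negative times; the preceding arguments apply on $[-1,T]$. Near $(t,x)$ we have $a(s,y)\le C(1+\|b(s)\|_{H^1})$, and the heat kernel is bounded away from its pole. Hence, for small $\delta$, $\G a$ is finite on the closure of
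\[
D=(t-2\delta^2,t+\delta^2)\times B(x,2\delta),
\]
and $b,\nabla\theta,G$ are essentially bounded on $D$.

Let $\tau$ be the exit time of $(s,\xi_s)$ from $D$. Until $\tau$, under $\Q$, the process $\xi$ is a nondegenerate diffusion with bounded drift. By the parabolic Harnack inequality \cite{KS}, its exit distribution from $(t,x)$ is at most $C$ times its exit distribution from $(t-\delta^2,y)$, for every $y\in B(x,\delta)$. With the strong Markov property this gives
\[
\phi(t,x)\le C+2\E^{t,x}\phi(\tau,\xi_\tau)\le C+C\,\E^{t-\delta^2,y}\phi(\tau,\xi_\tau)\le C+C\phi(t-\delta^2,y).
\]
The right side is finite for almost every $y$, by \eqref{phi}.
\end{proof}

The converse assumes no differentiability of $\theta$, and only \eqref{b} for the drift.

\begin{theorem}\label{converse}
Assume \eqref{b}. If $\theta$ is represented by \eqref{fb}, then $\theta\in L^2H^1$ and $\theta$ is a weak solution of \eqref{pde}.
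\end{theorem}

\begin{proof}
{\bf Step (i)} Put $\eta_t=\tilde h(V_T)+\int_t^T\tilde G(r,V_r)dr$. By Lemma \ref{gir}(2) and the backward equation, for every $t$ and almost every $x$,
\begin{equation}\label{mean}
\E^{t,x}\eta_t=\tilde\theta(t,u),\qquad\E^{t,x}|\eta_t-\tilde\theta(t,u)|^2=\E\int_t^T|Z^{t,u}_s|^2ds .
\end{equation}
By equivariance, the mean and variance are as stated for every frame over $x$.

Start at time $0$ from a frame with law $\lambda$. Let $\bar\PP=\lambda\otimes\PP$ and $\bar\Q=\cE^0_T\bar\PP$, and let $(\mathscr G_s)$ be the filtration generated by $V_0$ and $W$. Under both measures the law of $V_s$ is $O(d)$-invariant. It equals $\lambda$ under $\bar\PP$. By \eqref{dens}, under $\bar\Q$ its density with respect to $\lambda$ lies between $e^{-\Lambda T}$ and $e^{\Lambda T}$.

By the Markov property and \eqref{mean}, for each $s$,
\[
m_s:=\E_{\bar\Q}[\eta_0\mid\mathscr G_s]=\tilde\theta(s,V_s)+\int_0^s\tilde G(r,V_r)dr\quad\text{a.s.}
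\]
By \eqref{Zint} and \eqref{mean}, $m-m_0$ is square integrable. The predictable representation property is preserved by the Girsanov transformation. Thus $m_s=m_0+\int_0^s\zeta^i_rd\hat B^i_r$ with $\zeta\in L^2(ds\otimes\bar\Q)$.

{\bf Step (ii)} We show that $\zeta^i_s=\tilde z^i(s,V_s)$ for sections $z^i\in L^2_{t,x}$. For $s\le T-\e$ define
\[
\tilde z^i_\e(s,u)=\e^{-1}\E^{s,\pi u}\big[(\eta_s-\tilde\theta(s,u))(\hat B^i_{s+\e}-\hat B^i_s)\big],
\]
and give it the value $0$ for $s>T-\e$ or where it is undefined. This function is equivariant, so it is the scalarization of a section $z^i_\e$. The Markov property and It\^o's isometry give, for $s\le T-\e$,
\[
\tilde z^i_\e(s,V_s)=\e^{-1}\E_{\bar\Q}\big[(m_T-m_s)(\hat B^i_{s+\e}-\hat B^i_s)\mid\mathscr G_s\big]
=\E_{\bar\Q}\Big[\frac1\e\int_s^{s+\e}\zeta^i_rdr\,\Big|\,\mathscr G_s\Big].
\]
The right side tends to $\zeta^i_s$ in $L^2(ds\otimes\bar\Q)$. By the lower bound on the densities, $z^i_\e$ converges in $L^2_{t,x}$. Its limit is the required $z^i$.

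{\bf Step (iii)} Put $\psi=G+\sigma^{-1}\langle b,A_i\rangle z^i\in L^1_{t,x}$. Substituting $d\hat B=dW-\beta\,ds$ in Step (i) yields
\[
\tilde\theta(s,V_s)=\tilde h(V_T)+\int_s^T\tilde\psi(r,V_r)dr-\int_s^T\tilde z^i(r,V_r)dW^i_r .
\]
The last integral is square integrable under $\bar\PP$, because $z^i\in L^2_{t,x}$. Conditioning on $\mathscr G_s$ under $\bar\PP$ shows that $\theta$ is given almost everywhere by \eqref{duh}. Comparison with \eqref{ito} then gives $z^i=\sigma\nabla_{A_i}\theta$.

Therefore $\nabla\theta\in L^2_{t,x}$ and $\psi=G+\nabla_b\theta$, which proves \eqref{weak}. Finally $\theta\in L^2H^1$, since $\theta\in L^\infty L^1$ and $\|\theta\|_2\le C(\|\nabla\theta\|_2+\|\theta\|_1)$.
\end{proof}

\section{Navier-Stokes equations on Riemannian manifolds}

\subsection{Weak solutions and the pressure}

We keep the backward time convention of \cite{CCYZ} and add a force:
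\begin{equation}\label{ns}
\partial_tv+\nu\Delta v-\nabla_vv+\nabla p+f=0,\qquad\dv v=0,\qquad v(T)=v_0 .
\end{equation}
The field $v(T-t)$ solves the usual forward equations. The data $v_0\in L^1$ and $f\in L^1_{t,x}$ are always divergence free.

A \emph{weak solution} of \eqref{ns} is a divergence free $v\in L^2H^1$ which satisfies \eqref{weak}, with $(\theta,b,G,h)=(v,-v,f,v_0)$, for divergence free test fields. If $v_0\in L^2$ and $f\in L^1L^2$, a weak solution is called \emph{Leray-Hopf} when $v\in L^\infty L^2$ and, for almost every $t$,
\begin{equation}\label{energy}
\|v(t)\|_2^2+2\nu\int_t^T\|\nabla v\|_2^2ds\le\|v_0\|_2^2+2\int_t^T\!\!\int_M\langle f,v\rangle d\mu\,ds .
\end{equation}

The projection $\p=I-\nabla\Delta_g^{-1}\dv$ is a pseudodifferential operator of order zero, so it is bounded on $L^q$ for $1<q<\infty$. As in \cite{CCYZ}, the pressure gradient is
\begin{equation}\label{F}
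F_v=\nabla\Delta_g^{-1}\dv\big(\nabla_vv-\nu\Ric^\sharp v\big).
\end{equation}
For $v\in L^2_{t,x}$ with bounded divergence this defines a distribution, with $\nabla_vv=\dv(v\otimes v)-(\dv v)v$.

\begin{lemma}\label{pressure}
If $v\in L^2H^1$ is divergence free, then $F_v\in L^1L^{d/(d-1)}$.
\end{lemma}

\begin{proof}
It suffices to prove $\|(I-\p)\nabla_ww\|_{d/(d-1)}\le C\|w\|_{H^1}^2$ for smooth divergence free $w$. For $d\ge3$ this follows from $\|\nabla_ww\|_{d/(d-1)}\le\|w\|_{2d/(d-2)}\|\nabla w\|_2$ and Sobolev's inequality.

For $d=2$ we have
\[
\dv\nabla_ww=\operatorname{tr}(\nabla w\circ\nabla w)+\Ric(w,w)=-2\det\nabla w+\Ric(w,w).
\]
In a local orthonormal frame, $\det\nabla w$ times the volume form equals $dw^1\wedge dw^2$, up to terms of size $|w||\nabla w|+|w|^2$. These terms are bounded in $L^{3/2}$, hence in $H^{-1}$, by $C\|w\|_{H^1}^2$. For compactly supported functions on $\R^2$, Wente's inequality (see \cite{CLMS}) states that
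\[
\Big|\int\chi\,dw^1\wedge dw^2\Big|\le C\|\nabla\chi\|_2\|\nabla w^1\|_2\|\nabla w^2\|_2 .
\]
A partition of unity gives $\|\dv\nabla_ww\|_{H^{-1}}\le C\|w\|^2_{H^1}$, as required.
\end{proof}

\subsection{Deterministic existence and uniqueness}

The next lemma collects results of Leray \cite{Ler}, Prodi and Serrin (see \cite{Se}), Kato \cite{Ka} and Giga \cite{Gi}. For compact manifolds see \cite[Chapter 17]{T}. Our viscous operator differs from the one there by a term of order zero, so we recall the arguments.

\begin{lemma}\label{classical}
Let $v_0\in L^2$ and $f\in L^1L^2$.
\begin{itemize}
\item[(1)] There is a Leray-Hopf solution on $[0,T]$.
\item[(2)] A weak solution in $L^\infty L^2\cap L^{d+2}_{t,x}$ belongs to $C([0,T];L^2)$, satisfies \eqref{energy} with equality, and is the only Leray-Hopf solution.
\item[(3)] Let $f=0$ and $v_0\in L^d$. There is $T_0>0$, uniform for $v_0$ in compact subsets of $L^d$, such that for $T\le T_0$ a solution as in (2) exists. It is smooth on $[0,T)\times M$, and $\nabla_vv\in L^1L^{2d/3}$.
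\end{itemize}
\end{lemma}

\begin{proof}
Work with $w(t)=v(T-t)$. Let $S_t=e^{t\nu(\Delta-\Ric^\sharp)}$ be the Hodge heat semigroup, which commutes with $\p$.

(1) The Galerkin approximations by divergence free eigenfields of the Hodge Laplacian satisfy the energy identity. They are bounded in $L^\infty L^2\cap L^2H^1$, and their time derivatives are bounded in $L^1H^{-l}$ for large $l$. By the Aubin-Lions-Simon lemma a subsequence converges in $L^2_{t,x}$. The equation passes to the limit, and \eqref{energy} follows by lower semicontinuity.

(2) Since $w\otimes w\in L^2_{t,x}$, the linear theory gives continuity and the energy identity. Let $w'$ be Leray-Hopf and $z=w'-w$. Both fields lie in $L^{2(d+2)/d}_{t,x}$. We may therefore test each equation with the other solution, smoothed by $S_\e$, and let $\e\to0$. With \eqref{energy} this gives
\[
\|z(t)\|_2^2+2\nu\int_0^t\|\nabla z\|_2^2\le2\int_0^t\!\!\int_M|\langle\nabla_zz,w\rangle|
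\le C\int_0^t\|w\|_{d+2}\|z\|_2^{\frac2{d+2}}\|z\|_{H^1}^{\frac{2d+2}{d+2}} .
\]
The Young and Gronwall inequalities yield $z=0$.

(3) We solve $w(t)=S_tv_0-\int_0^tS_{t-s}\p(\nabla_ww-\nu\Ric^\sharp w)ds$ among divergence free fields, in the norm
\[
\|w\|_*=\sup_{t\le T}t^{1/4}\|w(t)\|_{2d}+\sup_{t\le T}t^{1/2}\|\nabla w(t)\|_d+\|w\|_{L^{d+2}_{t,x}} .
\]
For $t\le1$ and $j=0,1$ we have $\|\nabla^jS_t\|_{L^p\to L^r}\le Ct^{-j/2-\frac d2(1/p-1/r)}$ when $p\le r$. Also $\|\nabla_ww'(s)\|_{2d/3}\le s^{-3/4}\|w\|_*\|w'\|_*$. Together these bound the bilinear term in the first two norms, uniformly in $T\le1$. For the third norm, write the term in divergence form and apply the Hardy-Littlewood-Sobolev inequality to
\[
\int_0^t(t-s)^{-\frac{d+1}{d+2}}\|w(s)\|_{d+2}\|w'(s)\|_{d+2}\,ds .
\]
The Ricci term has operator norm $O(T^{3/4})$.

The heat bounds and Marcinkiewicz interpolation give $\|S_\cdot v_0\|_*\le C\|v_0\|_d$. By density this norm tends to $0$ with $T$, uniformly on compact sets of data. So the contraction principle applies. As $w\otimes w\in L^2_{t,x}$, the fixed point lies in $L^\infty L^2\cap L^2H^1$. For $t>0$ it is locally bounded in the subcritical space $L^{2d}$, and the usual parabolic bootstrap makes it smooth.
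\end{proof}

\section{Representation of weak solutions through FBSDEs on tensor fields}

The forward-backward system of \cite{CCYZ}, with the force included, is
\begin{equation}\label{sys}
\begin{cases}
dU_s^{t,u}=\sigma\h_{A_i}(U_s^{t,u})\circ dB^i_s-\h_{v(s)}(U_s^{t,u})\,ds,\\
dY_s^{t,u}=Z_s^{t,u,i}\,dB^i_s-(\tilde F_v+\tilde f)(s,U_s^{t,u})\,ds,\\
U_t^{t,u}=u,\quad Y_T^{t,u}=\tilde v_0(U_T^{t,u}),\\
v(t,\pi u)=uY_t^{t,u}.
\end{cases}
\end{equation}
We say that $v$ \emph{solves \eqref{sys}} if $v\in L^2_{t,x}$, $\dv v$ is bounded, $F_v\in L^1_{t,x}$, and $v$ is represented by \eqref{fb} with
\begin{equation}\label{coef}
b=-v,\qquad G=F_v+f,\qquad h=v_0 .
\end{equation}
The solutions considered in \cite{CCYZ} are of this kind.

\begin{theorem}\label{T1}
Let $v_0\in L^1$ and $f\in L^1_{t,x}$ be divergence free.
\begin{itemize}
\item[(1)] If $v$ solves \eqref{sys}, then $v\in L^2H^1$, $\dv v=0$, and $v$ is a weak solution of \eqref{ns}.
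\item[(2)] Conversely, every weak solution of \eqref{ns} has a version $v$ which solves \eqref{sys}. There is a polar set $N$ such that, for $(t,\pi u)\notin N$ and any Brownian motion $B$, the first three lines of \eqref{sys} have exactly one solution from $(t,u)$. It is adapted to $B$, and
\[
Y^{t,u}_s=\tilde v(s,U_s^{t,u}),\qquad Z_s^{t,u,i}=\sqrt{2\nu}\,\widetilde{\nabla_{A_i}v}(s,U_s^{t,u}).
\]
If $F_v+f\in L^1L^q$ with $1\le q\le2$, then $N$ can be chosen so that also $\E\sup_s|Y_s^{t,u}|^q<\infty$.
\item[(3)] The set $N$ contains no point near which $v$, $\nabla v$ and $F_v+f$ are essentially bounded.
\end{itemize}
\end{theorem}

\begin{proof}
Use the coefficients \eqref{coef}, and let $v\in L^2H^1$. Take $\varphi=\nabla\chi$ in \eqref{weak}, with $\chi$ smooth and $\chi(0)=0$. By \eqref{F}, the identity $\Delta\nabla\chi=\nabla\Delta_g\chi+\Ric^\sharp\nabla\chi$, and $\dv f=\dv v_0=0$, the left side of \eqref{weak} equals
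\begin{equation}\label{grad}
\int_0^T\!\!\int_M(\dv v)(\partial_t\chi-\nu\Delta_g\chi)\,d\mu\,dt .
\end{equation}

If $v$ solves \eqref{sys}, Theorem \ref{converse} gives $v\in L^2H^1$ and \eqref{weak}. So \eqref{grad} vanishes. Since $\partial_t\chi-\nu\Delta_g\chi$ can be any smooth function, $\dv v=0$. Divergence free test fields annihilate $F_v$, and (1) follows.

If $v$ is a weak solution of \eqref{ns}, then $F_v$ is integrable by Lemma \ref{pressure}. Identity \eqref{weak} holds for divergence free test fields by definition, and for gradients by \eqref{grad}. By the Helmholtz decomposition it holds for all test fields. Theorem \ref{direct} now gives (2) and (3).
\end{proof}

\begin{remark}
The finite energy condition in Definition \ref{def} is automatic for any solution with $Y_s=\tilde v(s,U_s)$, because $Y$ is continuous.

The operator $\Delta$ in \eqref{ns} can be replaced by $\Delta+\kappa\Ric^\sharp$. This includes the Hodge ($\kappa=-1$) and Ebin-Marsden ($\kappa=1$) operators. One replaces $F_v$ by
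\[
\nabla\Delta_g^{-1}\dv\big(\nabla_vv-(1+\kappa)\nu\Ric^\sharp v\big)+\kappa\nu\Ric^\sharp v
\]
and adds the corresponding Ricci term to \eqref{energy}. The proofs are the same.
\end{remark}

\begin{remark}
Let $M$ be the flat three-dimensional torus, let $f=0$, and let $v$ come from a suitable weak solution. Near a regular point, $v$ and its spatial derivatives are bounded. So is $F_v$, since its nonlocal part is controlled by $\|v\|_{L^\infty L^2}$. Thus $N$ lies in the singular set. By Caffarelli, Kohn and Nirenberg \cite{CKN}, it has zero one-dimensional parabolic Hausdorff measure.
\end{remark}

We turn to existence and uniqueness. Fields which agree almost everywhere are identified.

\begin{theorem}\label{T2}
Let $v_0\in L^2$ and $f\in L^1L^2$ be divergence free.
\begin{itemize}
\item[(1)] For every $d\ge2$ and $T>0$, the system \eqref{sys} has a solution $v$ on $[0,T]$ which is Leray-Hopf. The conclusions of Theorem \ref{T1}(2) hold with $q=d/(d-1)$.
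\item[(2)] If $d=2$, this is the only solution of \eqref{sys}. If in addition $f=0$, then $N=\emptyset$.
\item[(3)] Let $d\ge3$, $f=0$ and $v_0\in L^d$. There is $T_0>0$ such that, for $T\le T_0$, the system \eqref{sys} has exactly one solution satisfying \eqref{energy}. It is smooth on $[0,T)\times M$, and Theorem \ref{T1}(2) holds with $N=\emptyset$ and $q=2$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (1) follows from Lemmas \ref{classical}(1) and \ref{pressure} and Theorem \ref{T1}(2).

For (2), let $v$ be any solution of \eqref{sys}. By Theorem \ref{T1}(1) it is a weak solution, and Lemma \ref{pressure} gives $F_v\in L^1L^2$. Apply \eqref{mean}, then \eqref{dens} with $\Lambda=0$ and Minkowski's inequality. This gives
\[
\|v(t)\|_2\le\|v_0\|_2+\|F_v+f\|_{L^1L^2} .
\]
Hence $v\in L^\infty L^2\cap L^2H^1\subset L^4_{t,x}$, and Lemma \ref{classical}(2) gives uniqueness.

Suppose also that $f=0$. The set $\{v(t):0\le t\le T\}$ is compact in $L^2$, so Lemma \ref{classical}(3) applies from each $v(t)$ with a common $T_0$. By uniqueness $v$ is smooth on $[0,T)\times M$, and Theorem \ref{T1}(3) gives $N=\emptyset$.

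For (3), take the solution of Lemma \ref{classical}(3). Since $2d/3\ge2$, we have $F_v\in L^1L^2$. Theorem \ref{T1}(2) and (3) then apply with $q=2$ and give $N=\emptyset$. Any solution of \eqref{sys} satisfying \eqref{energy} is Leray-Hopf by Theorem \ref{T1}(1), so it equals $v$ by Lemma \ref{classical}(2).
\end{proof}

Solutions in $C([0,T];W^{2,p})$ with $p>d$ are bounded, so they satisfy \eqref{energy}. The uniqueness class in (3) therefore contains that of \cite[Theorem 4.2]{CCYZ}.

It is natural to ask whether Theorem \ref{T2}(1) holds from every starting point, and with uniqueness. Both answers are negative.

\begin{theorem}\label{T3}
\begin{itemize}
\item[(1)] Let $M$ be arbitrary, let $t_0\in[0,T)$, and let $K\subset M$ be compact with $\mu(K)=0$. There is a divergence free $f\in L^1L^2$ with the following property. For $v_0=0$ the Leray-Hopf solution $v$ is unique, and the first three lines of \eqref{sys} have no solution from $(t_0,u)$ when $\pi(u)\in K$.
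\item[(2)] On $(\R/\mathbb Z)^d$ with $d\ge3$ and $\nu=1$, there are $T>0$ and a divergence free $f\in L^1L^2$ for which \eqref{sys}, with $v_0=0$, has two different Leray-Hopf solutions.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf Step (i)} Let $v$ be a weak solution such that $v$ and $f$ are smooth on $(t_0,T]\times M$. Suppose that
\begin{equation}\label{bad}
\limsup_{s\downarrow t_0}|v(s,\xi_s^{t_0,x})|=\infty\quad\text{a.s.}
\end{equation}
We claim that there is no solution $(U,Y,Z)$ from $(t_0,u)$ with $\pi(u)=x$. If there were one, It\^o's formula and uniqueness for the backward equation on each $[t_0+\e,T]$ would give $Y_s=\tilde v(s,U_s)$ for $s>t_0$. By Lemma \ref{gir}(1), \eqref{bad} also holds for $X$. This contradicts the continuity of $Y$ at $t_0$.

{\bf Step (ii)} We construct smooth divergence free fields $w_j$ such that
\begin{equation}\label{wj}
\sum_j\|w_j\|_2<\infty,\qquad\limsup_j|w_j(x)|=\infty\quad(x\in K).
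\end{equation}
Write $K$ as a finite union of compact sets $K'$, each in a chart with volume element $\varrho\,dy$. Given $\e>0$, choose a cutoff $\chi$ in the chart with $\chi=1$ near $K'$ and $\|\chi\|_2\le\e$. For $\Psi=\ell^{-1}\chi\cos(\ell y_1)$ and $\Psi=\ell^{-1}\chi\sin(\ell y_1)$, the field
\[
\varrho^{-1}\big((\partial_2\Psi)\partial_1-(\partial_1\Psi)\partial_2\big)
\]
is divergence free. Its $L^2$ norm is at most $C\e$ for large $\ell$. At each point of $K'$, one of the two fields has length at least $c>0$, where $c$ does not depend on $\e$ or $\ell$. Take $\e=2^{-n}$, multiply the fields by $n$, and enumerate all of them. This gives \eqref{wj}.

{\bf Step (iii)} Choose $\tau_j>0$ such that $2\tau_1<T-t_0$, $\tau_{j+1}\le\tau_j/2$, and
\[
\tau_j(1+\|w_j\|_{C^2})^{d+2}\le4^{-j} .
\]
Fix $\omega\in C_c^\infty((1,2))$ with $\omega(3/2)=1$, and put
\[
v(s)=\sum_j\omega\Big(\frac{s-t_0}{\tau_j}\Big)w_j,\qquad f=-\p(\partial_sv+\nu\Delta v-\nabla_vv).
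\]
The summands have disjoint supports in time. Hence $v\in L^\infty L^2\cap L^2H^1\cap L^{d+2}_{t,x}$ and
\[
\|f\|_{L^1L^2}\le C\sum_j\big(\|w_j\|_2+4^{-j}\big)<\infty .
\]
So $v$ is a weak solution with $v_0=0$. By Lemma \ref{classical}(2) it is the unique Leray-Hopf solution. Both $v$ and $f$ are smooth for $s>t_0$.

For $x\in K$ and $s_j=t_0+3\tau_j/2$,
\[
\E\big|\,|v(s_j,\xi^{t_0,x}_{s_j})|-|w_j(x)|\,\big|\le C\sqrt{\tau_j}\,\|w_j\|_{C^1}\le C2^{-j} .
\]
These errors are summable, so \eqref{wj} implies \eqref{bad}. Step (i) proves (1).

{\bf Step (iv)} Albritton, Bru\'e and Colombo \cite{ABC} proved that on the three-dimensional torus there are $T>0$, a force in $L^1L^2$, and two distinct Leray-Hopf solutions with that force and zero datum. Apply $\p$ to the force, reverse time, and extend the fields independently of the other $d-3$ coordinates. Theorem \ref{T1}(2) then gives (2).
\end{proof}

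\begin{remark}\label{open}
The examples in Theorem \ref{T3} use rough forces. For $d\ge3$ and smooth or zero force, we do not decide whether $N$ can be nonempty. Step (i) gives a criterion. By Blumenthal's zero-one law, \eqref{bad} holds whenever $|v(s)|\to\infty$ on a fixed proportion of $B(x,\sqrt{s-t_0})$ as $s\downarrow t_0$. The background flow in \cite[Theorem 1.2]{LR} behaves in this way, so we expect $N\ne\emptyset$ for some smooth force. We have not checked this for the full solution constructed there.

On $\R^3$, uniqueness of unforced Leray-Hopf solutions fails for data which lie in every $L^p$ with $p<3$ \cite{HWY,HQSZ}. This suggests that the exponent $d$ in Theorem \ref{T2}(3) is optimal, but we do not transfer those examples to compact manifolds.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo, Gluing non-unique Navier-Stokes solutions, \emph{Ann. PDE} \textbf{9} (2023); arXiv:2209.03530.

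\bibitem{BPS} V. Bally, E. Pardoux and L. Stoica, Backward stochastic differential equations associated to a symmetric Markov process, \emph{Potential Anal.} \textbf{22} (2005), 17--60.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} \textbf{35} (1982), 771--831.

\bibitem{CJ} N. Champagnat and P.-E. Jabin, Strong solutions to stochastic differential equations with rough coefficients, \emph{Ann. Probab.} \textbf{46} (2018), 1498--1541.

\bibitem{CCQ} X. Chen, A.B. Cruzeiro and Z. Qian, Navier-Stokes equation and forward-backward stochastic differential system in the Besov spaces, arXiv:1305.0647.

\bibitem{CCYZ} X. Chen, A.B. Cruzeiro, W. Ye and Q. Zhang, Forward-backward stochastic differential equations on tensor fields and application to Navier-Stokes equations on Riemannian manifolds, arXiv:2301.06490.

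\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, Compensated compactness and Hardy spaces, \emph{J. Math. Pures Appl.} \textbf{72} (1993), 247--286.

\bibitem{CI} P. Constantin and G. Iyer, A stochastic Lagrangian representation of the three-dimensional incompressible Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} \textbf{61} (2008), 330--345.

\bibitem{CD} G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna-Lions flow, \emph{J. Reine Angew. Math.} \textbf{616} (2008), 15--46.

\bibitem{CS} A.B. Cruzeiro and E. Shamarova, Navier-Stokes equations and forward-backward SDEs on the group of diffeomorphisms of a torus, \emph{Stochastic Process. Appl.} \textbf{119} (2009), 4034--4060.

\bibitem{DQT} F. Delbaen, J. Qiu and S. Tang, Forward-backward stochastic differential systems associated to Navier-Stokes equations in the whole space, \emph{Stochastic Process. Appl.} \textbf{125} (2015), 2516--2561.

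\bibitem{FL} S. Fang and D. Luo, Constantin and Iyer's representation formula for the Navier-Stokes equations on manifolds, \emph{Potential Anal.} \textbf{48} (2018), 181--206.

\bibitem{Fo} H. F\"ollmer, An entropy approach to the time reversal of diffusion processes, in \emph{Stochastic Differential Systems}, Lect. Notes Control Inf. Sci. \textbf{69}, Springer (1985), 156--163.

\bibitem{Ga} L. Galeati, Almost-everywhere uniqueness of Lagrangian trajectories for 3D Navier-Stokes revisited, arXiv:2406.12788.

\bibitem{Gi} Y. Giga, Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier-Stokes system, \emph{J. Differential Equations} \textbf{62} (1986), 186--212.

\bibitem{Ha} P. Haj\l asz, Sobolev spaces on an arbitrary metric space, \emph{Potential Anal.} \textbf{5} (1996), 403--415.

\bibitem{HQSZ} T.Y. Hou, X. Qin, P. Song and W. Zhang, A viscous cascade construction of nonunique Leray-Hopf solutions to the unforced 3D Navier-Stokes equations, arXiv:2611.06117.

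\bibitem{HWY} T.Y. Hou, Y. Wang and C. Yang, Nonuniqueness of Leray-Hopf solutions to the unforced incompressible 3D Navier-Stokes equation, arXiv:2509.25116.

\bibitem{H} E.P. Hsu, \emph{Stochastic Analysis on Manifolds}, American Mathematical Society (2002).

\bibitem{Ka} T. Kato, Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions, \emph{Math. Z.} \textbf{187} (1984), 471--480.

\bibitem{Kl} T. Klimsiak, Strong solutions of semilinear parabolic equations with measure data and generalized backward stochastic differential equations, arXiv:1005.1793.

\bibitem{KS} N.V. Krylov and M.V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, \emph{Math. USSR Izv.} \textbf{16} (1981), 151--164.

\bibitem{Ku} T.G. Kurtz, The Yamada-Watanabe-Engelbert theorem for general stochastic equations and inequalities, \emph{Electron. J. Probab.} \textbf{12} (2007), 951--965.

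\bibitem{Le} D.S. Ledesma, A local solution to the Navier-Stokes equations on manifolds via stochastic representation, \emph{Nonlinear Anal.} \textbf{198} (2020), 111927.

\bibitem{LR} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{Ler} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} \textbf{63} (1934), 193--248.

\bibitem{LS} R.S. Liptser and A.N. Shiryaev, \emph{Statistics of Random Processes I}, 2nd edition, Springer (2001).

\bibitem{O} OpenAI, Finite time blowup for Navier-Stokes, preprint (2026).

\bibitem{PP} E. Pardoux and S. Peng, Backward stochastic differential equations and quasilinear parabolic partial differential equations, Lect. Notes Control Inf. Sci. \textbf{176}, Springer (1992), 200--217.

\bibitem{RZ} M. R\"ockner and G. Zhao, SDEs with critical time dependent drifts: strong solutions, arXiv:2103.05803.

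\bibitem{Se} J. Serrin, The initial value problem for the Navier-Stokes equations, in \emph{Nonlinear Problems}, Univ. Wisconsin Press (1963), 69--98.

\bibitem{T} M.E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd edition, Springer (2011).

\bibitem{Z} X. Zhang, Quasi-invariant stochastic flows of SDEs with non-smooth drifts on compact manifolds, \emph{Stochastic Process. Appl.} \textbf{121} (2011), 1373--1388.

\bibitem{ZZ} X. Zhang and G. Zhao, Stochastic Lagrangian path for Leray's solutions of 3D Navier-Stokes equations, \emph{Comm. Math. Phys.} \textbf{381} (2021), 491--525.

\end{thebibliography}
\end{document}
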